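\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Ps}{\mathsf P}
\newcommand{\G}{\mathsf G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\ov}{\operatorname{overlap}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the matching recovery threshold\\ for correlated random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding and Du determined when a positive fraction of the hidden vertex matching can be recovered from two independent sub-samples of an \ER graph $\mathbf G(n,p)$ with $p=n^{-\alpha+o(1)}$ and $\alpha\in(0,1]$. We give a short and elementary proof of their theorem. Possibility follows from one weighted union bound. Impossibility follows from a first moment bound on the posterior, computed conditionally on the true intersection graph. The only outside input is the limit theorem for the densest subgraph that defines the threshold.
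\end{abstract}

\section{Introduction}\label{sec:intro}

This paper gives a short proof of the sharp threshold, due to Ding and Du \cite{DD23b}, for partially recovering the matching between two correlated \ER graphs. We begin with the model. Let $V=\{1,\dots,n\}$, and regard a graph on $V$ as a set of unordered pairs. Given $p,s\in(0,1)$, draw a parent graph from $\mathbf G(n,p)$. Form two graphs $G$ and $G'$ by keeping each parent edge with probability $s$, independently over the edges and over the two graphs. Finally, draw an independent uniform permutation $\pi^*$ of $V$ and put $\G=\pi^*(G')$. We write $\Qc$ for the law of $(\pi^*,G,\G)$.

An \emph{estimator} is a permutation $\hat\pi$ computed from $(G,\G)$, possibly with independent randomness. Its quality is measured by $\ov(\pi^*,\hat\pi)=|\{v\in V:\hat\pi(v)=\pi^*(v)\}|$.

\begin{thm}[Ding and Du]\label{thm:main}
Fix $\alpha\in(0,1]$ and $\varepsilon>0$, and assume $p=n^{-\alpha+o(1)}$. Put $\lambda=nps^2$ and $\lambda_*=\varrho^{-1}(1/\alpha)$, with $\varrho$ as in Proposition~\ref{prop:density} below.
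\begin{itemize}
\item If $\lambda\ge\lambda_*+\varepsilon$, then some estimator $\hat\pi$ and some constant $\delta=\delta(\alpha,\varepsilon)>0$ satisfy
\begin{equation}\label{eq:possible}
\Qc[\ov(\pi^*,\hat\pi)\ge\delta n]=1-o(1)\,.
\end{equation}
\item If $\alpha<1$ and $\lambda\le\lambda_*-\varepsilon$, then every estimator $\hat\pi$ and every constant $\delta>0$ satisfy
\begin{equation}\label{eq:impossible}
\Qc[\ov(\pi^*,\hat\pi)\ge\delta n]=o(1)\,.
\end{equation}
\end{itemize}
\end{thm}

We prove the theorem in full. In particular, $\lambda$ may depend on $n$, and may be unbounded in the first item. No earlier result on correlated graphs is used.

\subsection{Background and related results}

The model goes back to Pedarsani and Grossglauser \cite{PG11}. Exact recovery was studied in \cite{CK16}, and weaker forms of recovery in \cite{CKMP19,GML21,HM23}. Wu, Xu and Yu \cite{WXY22,WXY23} located the thresholds for partial recovery and for detection up to constant factors in the present regime. They also proved \eqref{eq:impossible} for $\alpha=1$. Ding and Du then found the sharp constant, first for detection \cite{DD23a} and then for partial recovery \cite{DD23b}.

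Two later works are especially close to this one. Du \cite{Du25} extended Theorem~\ref{thm:main} by describing the recoverable fraction of vertices through the balanced loads of Hajek \cite{Haj90}. Vassaux \cite{Vas26} recovered the positive half of Du's result with a simpler estimator, whose accuracy he deduced from a separate theorem on the ``self-overlap'' of an \ER graph. His impossibility theorem concerns inhomogeneous parent graphs of bounded average degree, so it does not cover $\alpha<1$. To our knowledge, the only earlier proofs of \eqref{eq:impossible} for $\alpha<1$ are those in \cite{DD23b,Du25}.

\subsection{Connection to previous works}

The threshold is defined through the following result. The convergence is due to Anantharam and Salez \cite[Theorems 1 and 3]{AS16}; for the properties of $\varrho$, see \cite[Propositions 2.1 and 2.3]{DD23a}. It concerns a single random graph, and it is the only result that we quote.

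\begin{proposition}\label{prop:density}
There is a continuous, strictly increasing bijection $\varrho:[1,\infty)\to[1,\infty)$ with the following property. If $\lambda\ge1$ is fixed and $H\sim\mathbf G(n,\lambda/n)$, then
\[
\max_{\emptyset\ne U\subset V}\frac{|H(U)|}{|U|}\longrightarrow\varrho(\lambda)\quad\text{in probability,}
\]
where $H(U)$ is the set of edges of $H$ inside $U$.
\end{proposition}

For \eqref{eq:possible}, our estimator is essentially that of \cite{Vas26}, phrased without balanced loads; it descends from the estimators in \cite{CKMP19,DD23b,Du25}. The decomposition into edge orbits is standard \cite{CK16,WXY23}, and the rate $1-1/k$ for a cycle of length $k$ appears in \cite{DD23b}. We place these rates as weights on the vertices and edges. One exponential moment bound then replaces the orbit recursions, the classification by cycle type and the linear program of \cite{DD23b}.

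The larger simplification is in \eqref{eq:impossible}. The proof in \cite{DD23b} invokes the detection theorem of \cite{DD23a} and reduces to well-separated sets of $n^\beta$ correctly matched vertices. It then runs a truncated second moment argument, which needs the FKG inequality and an enumeration of unions of edge orbits by isomorphism type. The proof in \cite{Du25} adapts this argument.

None of those steps is needed here. We compare a posterior sample with $\pi^*$ by the planting trick of \cite{AC08}, in the form used for planted subgraphs in \cite{MNSSZ23}. After conditioning on the true intersection graph, the required expectation is bounded by a product over pairs of vertices, and no orbits appear. We keep two ideas from \cite{DD23a,DD23b}: truncating the maximal subgraph density, and counting embeddings one component at a time. The observation that factors $\exp(O(n))$ are affordable in this problem was already exploited in \cite{Du25}.

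\subsection{Notations}\label{subsec:notation}

All limits are as $n\to\infty$, and ``with high probability'' means with probability $1-o(1)$. The letter $e$ always denotes an unordered pair of distinct vertices.

$\bullet$ \emph{Partial matchings.} A partial matching is an injection $\sigma:A\to V$ with $A\subset V$. It acts on pairs inside $A$ by $\sigma(\{u,v\})=\{\sigma(u),\sigma(v)\}$, and hence on sets of such pairs.

$\bullet$ \emph{Intersection graphs.} For a partial matching $\sigma$ with domain $A$, put
\[
\Hc_\sigma=\{e\subset A: e\in G,\ \sigma(e)\in\G\}\,.
\]
The true intersection graph $\Hc=\Hc_{\pi^*}=G\cap G'$ has law $\mathbf G(n,\lambda/n)$.

$\bullet$ \emph{The measure $\Qc_0$.} We write $\Qc_0=\Qc[\,\cdot\mid\pi^*=\mathrm{id}]$, with expectation $\E_0$. Replacing $\G$ by $G'$ and every $\sigma$ by $(\pi^*)^{-1}\circ\sigma$ changes neither $\Hc_\sigma$ nor the set of correctly matched vertices. Quantities that are invariant under this relabeling will be estimated under $\Qc_0$.

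\section{Possibility of partial recovery}\label{sec:possibility}

This section proves \eqref{eq:possible}. We first normalize the parameters. Put $\lambda_0=\lambda_*+\varepsilon/2$, and keep each edge of $G$ and of $\G$ independently with probability $\sqrt{\lambda_0/\lambda}$. This produces the same model with $s$ replaced by $s\sqrt{\lambda_0/\lambda}$. (If a deterministic estimator is wanted, fix the best outcome of these extra coins.) We may therefore assume that
\begin{equation}\label{eq:normalize}
\lambda=\lambda_*+\varepsilon/2\qquad\text{and}\qquad s^2\le\frac{\lambda_*+\varepsilon/2}{\lambda_*+\varepsilon}<1\,.
\end{equation}
Fix a constant $r=r(\alpha,\varepsilon)$ with $1/\alpha<r<\varrho(\lambda)$.

\begin{DEF}\label{def:estimator}
A partial matching $\sigma:A\to V$ is \emph{dense} if every $S\subset A$ meets at least $r|S|$ edges of $\Hc_\sigma$. (The empty matching is dense.) The estimator $\hat\pi$ is any permutation that extends a dense partial matching with the largest possible domain.
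\end{DEF}

The main point is that dense partial matchings are almost entirely correct.

\begin{proposition}\label{prop:dense}
Fix $\eta>0$. With high probability, every dense partial matching disagrees with $\pi^*$ at fewer than $\eta n$ vertices of its domain.
\end{proposition}

We also need a standard fact, whose five-line proof is in the appendix.

\begin{lemma}\label{lem:small}
For fixed $\lambda>0$ and $r>1$ there is $c>0$ such that, with high probability, $H\sim\mathbf G(n,\lambda/n)$ satisfies $|H(U)|<r|U|$ whenever $1\le|U|\le cn$.
\end{lemma}

\begin{proof}[Proof of \eqref{eq:possible} assuming Proposition~\ref{prop:dense}]
Let $A$ maximize $|\Hc(A)|/|A|$, and let $d$ be the maximum. With high probability $d\ge r$ by Proposition~\ref{prop:density}, and then $|A|\ge cn$ by Lemma~\ref{lem:small}. For $S\subset A$, the set $A\setminus S$ spans at most $d(|A|-|S|)$ edges, so $S$ meets at least $d|S|$ edges of $\Hc(A)$. Hence the restriction of $\pi^*$ to $A$ is dense. The partial matching chosen in Definition~\ref{def:estimator} thus has at least $cn$ vertices in its domain. Proposition~\ref{prop:dense} with $\eta=c/2$ gives \eqref{eq:possible} with $\delta=c/2$.
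\end{proof}

Proposition~\ref{prop:dense} will follow from a union bound under $\Qc_0$. A partial matching with many short cycles is more likely to be dense, but there are fewer such matchings. The weights introduced next measure both effects on the same scale.

\subsection{Weights and tail probabilities}

Fix a partial matching $\sigma:A\to V$. For $v\in A$, put
\[
w(v)=\begin{cases}1-1/k,&\text{if $v$ lies on a cycle of $\sigma$ of length $k$,}\\ 1,&\text{if $v$ lies on no cycle of $\sigma$.}\end{cases}
\]
Fixed points have weight $0$, and all other vertices have weight at least $1/2$. The total weight is
\[
t(\sigma)=\sum_{v\in A}w(v)=|A|-\#\{\text{cycles of }\sigma\}\,.
\]
For a pair $e=\{u,v\}\subset A$ put $w(e)=\max\{w(u),w(v)\}$, and for a set $F$ of such pairs put $w(F)=\sum_{e\in F}w(e)$.

\begin{lemma}\label{lem:tail}
There is a constant $C=C(\alpha,\varepsilon)$ such that every partial matching $\sigma$ satisfies
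\[
\Qc_0[\sigma\text{ is dense}]\le\exp(Cn)\,p^{\,r\,t(\sigma)}\,.
\]
\end{lemma}

\begin{proof}
Let $S_y=\{v\in A:w(v)>y\}$. A pair has weight greater than $y$ exactly when it meets $S_y$. So if $\sigma$ is dense, then
\[
w(\Hc_\sigma)=\int_0^1|\{e\in\Hc_\sigma:e\text{ meets }S_y\}|\,dy\ge r\int_0^1|S_y|\,dy=r\,t(\sigma)\,.
\]
By Markov's inequality, it suffices to prove $\E_0\,p^{-w(\Hc_\sigma)}\le\exp(Cn)$.

Let $F$ be a set of pairs inside $A$. We have $F\subset\Hc_\sigma$ exactly when the parent graph contains $F\cup\sigma(F)$ and $2|F|$ specified sub-sampling coins succeed. Therefore
\[
\E_0\,p^{-w(\Hc_\sigma)}\le\sum_Fx(F)\,,\qquad\text{where}\quad x(F)=p^{-w(F)}\Qc_0[F\subset\Hc_\sigma]=s^{2|F|}p^{|F\cup\sigma(F)|-w(F)}\,.
\]
A \emph{run} of length $k\ge1$ is a set $B=\{e,\sigma(e),\dots,\sigma^{k-1}(e)\}$ of $k$ distinct pairs inside $A$. Since $\sigma$ is injective, every $F$ is the disjoint union of its maximal runs, and the sets $B\cup\sigma(B)$ for these runs are pairwise disjoint. Thus $x(F)$ is the product of their values $x(B)$, and
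\[
\sum_Fx(F)\le\prod_{\text{runs }B}(1+x(B))\le\exp\Big(\sum_{\text{runs }B}x(B)\Big)\,.
\]
A run $B$ of length $k$ starting at $e$ is of one of three kinds.
\begin{itemize}
\item $\sigma^k(e)\ne e$. Then $|B\cup\sigma(B)|=k+1$ and $w(B)\le k$, so $x(B)\le ps^{2k}$.
\item $\sigma^k$ fixes both endpoints of $e$. Then all vertices of $B$ lie on cycles of length at most $k$. Hence $w(B)\le k-1$ and $|B\cup\sigma(B)|=k$, so again $x(B)\le ps^{2k}$.
\item $\sigma^k$ swaps the endpoints of $e$. Then these are opposite vertices of an even cycle of $\sigma$. There are at most $n/2$ such pairs $e$, and $B$ is the full orbit of $e$. So there are at most $n/2$ runs of this kind, and each has $x(B)\le1$.
\end{itemize}
There are at most $\binom n2$ runs of each length. Consequently
\[
\sum_{\text{runs }B}x(B)\le\frac n2+\binom n2\sum_{k\ge1}ps^{2k}\le\frac n2+\frac{\lambda n}{2(1-s^2)}\,,
\]
which is at most $Cn$ by \eqref{eq:normalize}.
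\end{proof}

\subsection{Proof of Proposition~\ref{prop:dense}}

\begin{proof}
We work under $\Qc_0$. First we claim that at most $3^nn^t$ partial matchings have $t(\sigma)=t$. Let $R\subset A$ consist of the smallest vertex of each cycle, so that $|A\setminus R|=t$. There are at most $3^n$ choices for $(A,R)$, and at most $n^t$ choices for $\sigma$ on $A\setminus R$. These data determine $\sigma$, because each $v\in R$ must be sent to the first vertex of the maximal known path ending at $v$. This proves the claim.

A partial matching that disagrees with the identity at $\eta n$ or more vertices has $t(\sigma)\ge\eta n/2$. By Lemma~\ref{lem:tail}, the probability that some such matching is dense is at most
\[
\sum_{\eta n/2\le t\le n}3^n\exp(Cn)\,(np^r)^t\,.
\]
Since $np^r=n^{1-\alpha r+o(1)}$ and $\alpha r>1$, this is $n^{-(\alpha r-1)\eta n/2+o(n)}=o(1)$.
\end{proof}

\section{Impossibility of partial recovery}\label{sec:impossibility}

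This section proves \eqref{eq:impossible}, so we assume $\alpha<1$ and $\lambda\le\lambda_*-\varepsilon$. Let $\mu$ be the posterior law of $\pi^*$ given $(G,\G)$. It is enough to rule out one particular estimator, namely a sample from $\mu$.

\begin{proposition}\label{prop:posterior}
For every fixed $\delta>0$, we have $\E\,\mu\{\pi:\ov(\pi^*,\pi)\ge\delta n\}\to0$.
\end{proposition}

\begin{proof}[Proof of \eqref{eq:impossible} assuming Proposition~\ref{prop:posterior}]
This is the usual two-replica argument. Put $\mu_{u,v}=\mu\{\pi:\pi(u)=v\}$. Conditioning on $(G,\G)$ gives
\[
\E\sum_{u,v}\mu_{u,v}^2=\E\sum_u\mu_{u,\pi^*(u)}=\E\sum_\pi\mu(\pi)\ov(\pi^*,\pi)\,,
\]
which is $o(n)$ by Proposition~\ref{prop:posterior}. For any estimator $\hat\pi$, the Cauchy--Schwarz inequality now yields
\[
\E\,\ov(\pi^*,\hat\pi)=\E\sum_u\mu_{u,\hat\pi(u)}\le\Big(n\,\E\sum_{u,v}\mu_{u,v}^2\Big)^{1/2}=o(n)\,.
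\]
Markov's inequality finishes the proof.
\end{proof}

We will see that, given $\Hc=H$, the expected likelihood ratio of a permutation $\pi$ is at most $\exp(O(n))\,p^{-|H\cap\pi^{-1}(H)|}$. So Proposition~\ref{prop:posterior} comes down to a deterministic estimate for one sparse graph $H$, and we begin with that estimate.

\subsection{Truncation for the intersection graph}

Since $\alpha<1$, we have $\lambda_*>1$. Hence $\lambda_1=\max\{1,\lambda_*-\varepsilon\}$ is smaller than $\lambda_*$, and we can fix $\gamma\in(0,1)$ with $\alpha\varrho(\lambda_1)<1-\gamma$.

\begin{DEF}\label{def:admissible}
A graph $H$ on $V$ is \emph{admissible} if
\begin{enumerate}[(i)]
\item $\alpha|H(U)|\le(1-\gamma)|U|$ for every $U\subset V$;
\item all degrees in $H$ are at most $\log n$;
\item $H$ has at most $\log n$ cycles of length less than $1/\gamma$.
\end{enumerate}
Let $\mathcal G$ be the event that $\Hc$ is admissible.
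\end{DEF}

We have $\Qc[\mathcal G]\to1$. Indeed, $\Hc$ is stochastically dominated by $\mathbf G(n,\lambda_1/n)$, so (i) follows from Proposition~\ref{prop:density}. Condition (ii) fails with probability at most $n\lambda_1^k/k!=o(1)$, where $k=\lceil\log n\rceil$. Condition (iii) follows from Markov's inequality, as the expected number of cycles of length $k$ is at most $\lambda_1^k$.

\begin{lemma}\label{lem:count}
Fix $\delta>0$. Uniformly over admissible graphs $H$,
\[
\sum_{\pi:\,\ov(\mathrm{id},\pi)\ge\delta n}p^{-|H\cap\pi^{-1}(H)|}\le n^{(1-\gamma\delta)n+o(n)}\,.
\]
\end{lemma}

\begin{proof}
Group the permutations by their set $D$ of fixed points and by $F=H\cap\pi^{-1}(H)$. Since $|H|\le n/\alpha$ by (i), there are $\exp(O(n))$ groups. Fix one of them. Call a connected component of $(V,F)$ \emph{free} if it contains no vertex of $D$, and let $f$ be the number of free components. Isolated vertices count as components.

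Root each component, at a vertex of $D$ whenever possible, and reveal $\pi$ along a spanning tree. The root of a free component has at most $n$ possible images, and any other root has one. Since $\pi(F)\subset H$, each remaining vertex has at most $\log n$ possible images by (ii). So the group contributes at most
\[
n^f(\log n)^np^{-|F|}=n^{f+\alpha|F|+o(n)}\,.
\]
As $|D|\ge\delta n$, it remains to show that
\begin{equation}\label{eq:exponent}
f+\alpha|F|\le n-\gamma|D|+\log n\,.
\end{equation}
Consider a component with $k$ vertices and $m$ edges. By (i), $\alpha m\le k-\gamma k$.
\begin{itemize}
\item If it is not free, it adds $\alpha m\le k-\gamma k$ to the left side. These components cover $D$.
\item If it is free, and is a tree or has $k\ge1/\gamma$, it adds $1+\alpha m\le k$.
\item Otherwise it adds $1+\alpha m\le k+1$, and it contains a cycle of length less than $1/\gamma$. By (iii), there are at most $\log n$ such components.
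\end{itemize}
Summing over the components gives \eqref{eq:exponent}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:posterior} via a conditional first moment}

Let $\Ps$ be the law of two independent $\mathbf G(n,ps)$ graphs. For a permutation $\pi$, define the likelihood ratio
\[
L_\pi=\frac{\Qc[G,\G\mid\pi^*=\pi]}{\Ps[G,\G]}=\prod_e\ell\big(\mathbf 1_{e\in G},\mathbf 1_{\pi(e)\in\G}\big)\,,
\]
where
\[
\ell(1,1)=\frac1p\,,\qquad\ell(1,0)=\ell(0,1)=\frac{1-s}{1-ps}\le1\,,\qquad\ell(0,0)=1+\frac{ps^2(1-p)}{(1-ps)^2}\,.
\]
We take $n$ so large that $p\le1/2$. Then $\ell(0,0)\le1+2\lambda/n$, and therefore
\begin{equation}\label{eq:likelihood}
L_\pi\le\exp(\lambda n)\,p^{-|\Hc_\pi|}\,.
\end{equation}

\begin{lemma}\label{lem:conditional}
For every permutation $\pi$ and every graph $H$,
\[
\E_0[L_\pi\mid\Hc=H]\le\exp(2\lambda n)\,4^{|H|}\,p^{-|H\cap\pi^{-1}(H)|}\,.
\]
\end{lemma}

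\begin{proof}
Under $\Qc_0$ we have $\Hc=G\cap\G$. Given $\Hc=H$, the pairs outside $H$ are independent. Each lies in at most one of $G$ and $\G$, and lies in a specified one with probability $ps(1-s)/(1-ps^2)\le ps$. Hence every set $F$ of pairs satisfies
\[
\Qc_0[F\subset\Hc_\pi\mid\Hc=H]=\Qc_0[F\subset G,\ \pi(F)\subset\G\mid\Hc=H]\le(ps)^{|F\setminus H|+|\pi(F)\setminus H|}\,;
\]
the probability is zero if $F\setminus H$ and $\pi(F)\setminus H$ share a pair. Put $j(e)=\mathbf 1_{e\notin H}+\mathbf 1_{\pi(e)\notin H}$. Then
\[
\E_0\big[p^{-|\Hc_\pi|}\mid\Hc=H\big]\le\sum_Fp^{-|F|}\,\Qc_0[F\subset\Hc_\pi\mid\Hc=H]\le\prod_e\big(1+p^{-1}(ps)^{j(e)}\big)\,.
\]
The factor of $e$ equals $1+\lambda/n$ if $j(e)=2$. It is at most $2$ if $j(e)=1$, and at most $2/p$ if $j(e)=0$. At most $2|H|$ pairs have $j(e)\le1$, and $j(e)=0$ exactly when $e\in H\cap\pi^{-1}(H)$. So the product is at most $\exp(\lambda n)4^{|H|}p^{-|H\cap\pi^{-1}(H)|}$. Now apply \eqref{eq:likelihood}.
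\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:posterior}]
By Bayes' formula, the posterior mass in question equals $Z/L$, where
\[
L=\frac1{n!}\sum_\pi L_\pi\,,\qquad Z=\frac1{n!}\sum_{\pi:\,\ov(\pi^*,\pi)\ge\delta n}L_\pi\,.
\]
The denominator $L$ is the density of $(G,\G)$ with respect to $\Ps$. Hence
\[
\Qc[L\le1/n]=\E_\Ps[L\mathbf 1_{L\le1/n}]\le1/n\,;
\]
this is the planting trick. The variable $Z\mathbf 1_{\mathcal G}$ is invariant under the relabeling of Section~\ref{subsec:notation}, so its expectation may be computed under $\Qc_0$. Lemmas~\ref{lem:conditional} and~\ref{lem:count}, with $|\Hc|\le n/\alpha$ on $\mathcal G$ and $n!=n^{n-o(n)}$, give
\[
\E[Z\mathbf 1_{\mathcal G}]\le\frac{\exp(O(n))\,n^{(1-\gamma\delta)n+o(n)}}{n!}=n^{-\gamma\delta n+o(n)}\,.
\]
Since $Z/L\le1$, we conclude that
\[
\E[Z/L]\le\Qc[\mathcal G^c]+\Qc[L\le1/n]+n\,\E[Z\mathbf 1_{\mathcal G}]=o(1)\,.\qedhere
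\]
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:small}}

\begin{proof}
Take $c\le1/(3\lambda)$, let $1\le k\le cn$, and put $m=\lceil rk\rceil\ge k$. Using $\binom ab\le(3a/b)^b$, the expected number of $k$-sets that span at least $m$ edges is at most
\[
\binom nk\binom{\binom k2}{m}\Big(\frac\lambda n\Big)^m\le\Big(\frac{3n}k\Big)^k\Big(\frac{3\lambda k}n\Big)^{rk}=\Big[3(3\lambda)^r\Big(\frac kn\Big)^{r-1}\Big]^k\,.
\]
For $c$ small enough, the bracket is at most $1/2$ for all $k\le cn$. For each fixed $k$ it tends to $0$. The sum over $k$ therefore tends to $0$ by dominated convergence.
\end{proof}

\end{document}
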